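\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lemmaA}{Lemma}[section]
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmple}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\tS}{\widetilde S}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dfnt}[1]{\textbf{\emph{#1}}}

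\begin{document}

\title[Normal functions in nilpotent towers]{Rigidity and Exponential Growth of Heights for Normal Functions in Nilpotent Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a polarized variation of Hodge structure on a curve, of any Hodge level and without isotrivial part, and consider its admissible normal functions on all covers with nilpotent Galois group of bounded class. We prove that those of height at most $B$ are finite in number and generate a group whose rank is bounded by a power of $\log B$. Thus new Hodge classes in such a tower have exponentially large height. This follows from a rigidity theorem for holomorphic sections of the intermediate Jacobian fibration over the infinite nilpotent cover. We give applications to mixed period maps, algebraic cycles and rational points.
\end{abstract}

\maketitle

\section{Introduction}

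\subsection{Historical background}

S.~Arakelov \cite{ara} proved that a non-isotrivial family of curves of genus at least two cannot be deformed while its base and its degeneracy locus stay fixed, and that there are only finitely many such families. G.~Faltings \cite{fal}, P.~Deligne \cite{fin} and C.~Peters \cite{pet} investigated rigidity and finiteness for pure period maps. G.~Pearlstein and C.~Peters \cite{PP} took up the mixed case, with normal functions among their main examples. In \cite{pet,PP} rigidity is derived from two facts: a suitable Hodge norm is plurisubharmonic, and a bounded plurisubharmonic function on a quasi-projective manifold is constant. The base is fixed throughout. In this article it runs through an infinite tower of covers.

Let $\cH$ be a polarized variation of integral Hodge structure of weight $-1$ on a smooth connected complex algebraic curve $S$. An admissible normal function is an extension of $\bZ(0)$ by $\cH$ in the category of admissible variations of mixed Hodge structure. Normal functions attached to algebraic cycles are admissible. When $\cH$ has level one, the admissible normal functions are the algebraic sections of an abelian scheme. On a fixed base one has the following form of the Lang--N\'eron theorem.

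\begin{thm*}[\cite{zuc,sai}]
If $\cH$ has no nonzero flat section, its admissible normal functions form a finitely generated group, which embeds in $H^1(S,H_\bZ)$.
\end{thm*}

The question of how such groups grow in towers goes back, over number fields, to B.~Mazur \cite{maz}. Over function fields, P.~Stiller \cite{sti}, L.~Fastenberg \cite{fas} and J.~Ellenberg \cite{ell} bounded the ranks of certain elliptic curves in certain towers, whereas D.~Ulmer \cite{ulm} found unbounded ranks in Kummer towers in positive characteristic. The closest work to ours is the recent preprint \cite{MW}. It treats Mordell--Weil groups in abelian towers with fixed branch locus, and shows in particular that they stabilize in every Kummer tower over $\bC$. It also gives a non-abelian tower of $2$-power degree in which the rank is unbounded.

These results concern abelian varieties. In higher level a normal function is a Hodge class which is not known to be algebraic. It has no known reduction modulo $p$, and the Hodge numbers alone do not decide whether it exists.

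\subsection{Main results on heights}

We say that a variation \dfnt{has no isotrivial part} if no nonzero rational sub-local system has finite monodromy. Fix $k\ge1$. The \dfnt{nilpotent tower} of class $k$ consists of the finite \'etale Galois covers $S'\to S$ whose group is nilpotent of class at most $k$. There is no restriction on the ramification at the punctures of $S$, or on the primes dividing the degree. Let $\NF_k(\cH)$ be the union of the groups of admissible normal functions on these covers. A normal function $\nu$ on $S'$ has \dfnt{height}
\begin{equation}\label{eq:height}
 h(\nu)=\frac1{\deg(S'/S)}\int_{S'}\|\nabla\nu\|^2 ,
\end{equation}
where $\nabla$ is the Gauss--Manin connection and the norm is the Hodge norm. Up to a constant factor this is the height defined by the biextension metric, and in level one it is the N\'eron--Tate height; see Section~\ref{ssec:basics}.

\begin{thm*}[=Theorem~\ref{thm:II}]
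Suppose that $\cH$ has no isotrivial part. There is a constant $C=C(S,\cH,k)$ such that, for every $B\ge2$, the set
\[
 \{\nu\in\NF_k(\cH)\mid h(\nu)\le B\}
\]
is finite and generates a group of rank at most $C(\log B)^C$.
\end{thm*}

The finiteness is a Northcott property for an infinite extension of $\bC(S)$. The bound for the rank says much more. If a non-torsion normal function has $m$ linearly independent Galois conjugates, then
\[
 h(\nu)\ge c\exp(c\,m^{c})
\]
for a constant $c>0$ (Corollary~\ref{cor:lehmer}). Lower bounds of Lehmer type usually decrease with the degree of the field of definition. This one increases, and faster than any power of $m$. For $k\ge2$ it appears to be new even for elliptic curves.

\begin{rmq}
We do not prove that $\NF_k(\cH)$ is finitely generated. The theorem shows that, if it is not, its successive minima grow at least like the exponential of a power. For abelian varieties in Kummer towers, the stabilization proved in \cite{MW} is stronger than our result. Neither the hypothesis on $\cH$ nor the bound on the class can be omitted; see Section~\ref{ssec:sharp}.
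\end{rmq}

\subsection{Rigidity on the infinite cover}

Let $\tS\to S$ be the maximal nilpotent cover of class $k$. It is a Riemann surface of infinite type in general, tiled by translates of a fundamental domain. On $\tS$ we consider all holomorphic sections $\nu$ of the intermediate Jacobian fibration, horizontal or not. Their \dfnt{energy} on a region is the integral of $\|\nabla\nu\|^2$ over it. In the next statement balls are taken in the word metric of the deck group, and we assume that $S$ has at least three punctures.

\begin{thm*}[=Theorem~\ref{thm:I}]
There are constants $\kappa>0$, $C_0$ and $R_0$ with the following property. Suppose that the nearest tile around which $\nu$ is topologically non-trivial lies at distance $R\ge R_0$ from the base tile. Then the energy of $\nu$ on the ball of radius $C_0R$ is at least $\exp(R^\kappa)$.
\end{thm*}

In particular, a section whose energy per tile is bounded has a periodic cohomology class (Corollary~\ref{cor:periodic}). One may compare this with Szeg\H o's theorem on power series with finitely many distinct coefficients, and with the periodicity of integer-valued stationary sequences having a spectral gap \cite{BSW}. Here the curvature of the Hodge bundles takes the place of the gap.

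\subsection{Geometric applications}

In Section~\ref{sec:examples} we deduce three finiteness statements over the nilpotent tower. The first concerns \dfnt{mixed period maps} of a projective curve with any number of weights, given graded pieces and bounded height. The second concerns the Abel--Jacobi images of \dfnt{algebraic cycles} of bounded height. The third needs no hypothesis on heights: a \dfnt{non-isotrivial curve of genus at least two} has only finitely many points over the whole tower.

\subsection{Structure of the paper}

Section~\ref{sec:nf} fixes the notation. In Section~\ref{sec:DG} we project a section to the lowest Hodge bundles. Where the section is topologically trivial, this gives subharmonic functions, as in \cite{pet,PP}, and we show that their Laplacians have a definite mass on each tile.

It follows that these projections are very small deep inside the region of triviality. The difficulty is to make them small next to the boundary of that region, where smallness contradicts the integrality of periods. We do this in Section~\ref{sec:norm} when the region contains a large piece of a half-space. The reason is that Brownian motion started next to a half-space has infinite expected exit time. Our proof of this fact is modelled on the fluctuation theory of E.~Sparre Andersen \cite{spa}. It uses only reversibility, so that it is not disturbed by the long excursions into the cusps.

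Appendix~\ref{sec:half} shows that in a nilpotent group such a half-space can always be found. The use of half-spaces is borrowed from the theory of expansive actions \cite{BL}, and the proof is a quantitative form of an argument of J.-M.~Bony \cite{bon}. The main theorems are proved in Section~\ref{sec:main}, the second by means of Siegel's lemma. Section~\ref{sec:examples} contains the applications.

The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $S$, $\cH$, $k$ and auxiliary choices made once and for all.

\section{Normal functions on nilpotent covers}\label{sec:nf}

\subsection{Basics on normal functions}\label{ssec:basics}

We write $H_\bZ$, $H_\bR$ and $H_\bC$ for the local systems of $\cH$, with $H_\bZ$ nonzero and torsion free. We use the same letters for their spaces of flat sections on the universal cover. Since the weight is $-1$, the map $H_\bR\to\cH/F^0$ identifies the intermediate Jacobian fibration
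\[
 J(\cH)=\cH/(F^0+H_\bZ)
\]
with the flat bundle of real tori $H_\bR/H_\bZ$.

Let $\nu$ be a holomorphic section of $J(\cH)$ over a Riemann surface $U$ mapping to $S$. Locally $\nu$ has \dfnt{lifts}, that is, smooth sections $f$ of $H_\bR$ which represent it. Their images in $\cH/F^0$ are holomorphic, and two of them differ by a flat integral section. Hence $\nabla\nu:=\nabla f$ is a well-defined closed $1$-form with values in $H_\bR$. The obstruction to a global lift is a class $[\nu]\in H^1(U,H_\bZ)$, whose real image is represented up to sign by $\nabla\nu$. We call $\nu$ \dfnt{trivial on $U$} if $[\nu]=0$. The energy $\int_U\|\nabla\nu\|^2$ needs no metric on $U$.

For an admissible normal function the energy is finite. Up to a constant factor, its integrand is the curvature of the biextension metric \cite{hai,BP}. For an abelian scheme, \eqref{eq:height} is a constant multiple of the N\'eron--Tate height of the polarization \cite{GV}. These interpretations are used only in Section~\ref{sec:examples}.

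Put $\pi=\pi_1(S)$, and let $N$ be the term of its lower central series for which $\Gamma=\pi/N$ is the maximal nilpotent quotient of class at most $k$.

\begin{lemma}\label{lem:fixed}
Let $\cK$ be a polarized integral variation of negative weight on $S$ without isotrivial part.
\begin{enumerate}
\item There are finitely many elements of $N$ with no common nonzero fixed vector in $K_\bR$. In particular $(K_\bR/K_\bZ)^N$ is finite.
\item For every finite \'etale cover $S'$ of $S$, the class map embeds the group of admissible extensions of $\bZ(0)$ by $\cK$ on $S'$ in $H^1(S',K_\bZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Zariski closure of the monodromy group has semisimple identity component \cite[4.2.9]{hodge2}, \cite{sch}. The group $\pi$ acts on $K_\bQ^N$ through a nilpotent group, and therefore through a finite group. So $K_\bQ^N=0$, which gives (1).

For (2), note that $H^0(S',K_\bQ)=0$. If the class of an extension $\cV$ vanishes, then $H^0(S',V_\bZ)$ maps isomorphically to $\bZ(0)$. By the theorem of the fixed part \cite{SZ} it is a constant sub-variation, and so it splits the extension.
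\end{proof}

\subsection{The nilpotent cover}\label{ssec:cover}

Removing points from $S$ can only enlarge $\NF_k(\cH)$. It changes neither the heights nor the hypothesis on $\cH$. So, until the end of Section~\ref{sec:main}, we assume that $S$ has at least three punctures, and that $\cH$ has no isotrivial part.

Then $\pi$ is free, on generators $x_1,\dots,x_d$ say, and $\Gamma$ is a free nilpotent group. Let $|g|$ be the word length in $\Gamma$. There is an integer $D$ such that the ball of radius $\rho\ge1$ has at most $C\rho^D$ elements. A \dfnt{direction} is a homomorphism $\phi:\Gamma\to\bR$ with $\sum\phi(x_i)^2=1$. It satisfies $|\phi(g)|\le|g|$.

Give $S=\pi\backslash\bH$ and $\tS=N\backslash\bH$ their hyperbolic metrics. Let $S_0\subset S$ be the complement of disjoint open horocyclic neighborhoods of the cusps, and let $\tS_0$ be its preimage in $\tS$. A loop around a puncture has infinite order in $H_1(S,\bZ)$, hence in $\Gamma$. Therefore the components of $\tS-\tS_0$ are simply connected horodiscs, and the injectivity radius of $\tS$ is bounded below.

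The \dfnt{depth} $\delta(x)$ of a point is its distance to $\tS_0$. Let $\varrho:\tS\to\tS_0$ be the retraction along the geodesics orthogonal to the boundary horocycles. It stretches tangent vectors at $x$ by at most $e^{\delta(x)}$. Choose a relatively compact Borel fundamental domain $P$ for $\Gamma$ in $\tS_0$. The \dfnt{tiles} are the sets $\varrho^{-1}(gP)$, and $\gamma(x)\in\Gamma$ is defined by $\varrho(x)\in\gamma(x)P$. We regard $\delta$ and $\gamma$ also as functions on $\bH$.

Since $\Gamma$ acts properly and cocompactly on $\tS_0$, we have
\begin{equation}\label{eq:qi}
 |\gamma(x)^{-1}\gamma(y)|\le C(1+\ell)
\end{equation}
whenever $\varrho(x)$ and $\varrho(y)$ are joined in $\tS_0$ by a path of length $\ell$. Retracting a geodesic, we get
\begin{equation}\label{eq:exp}
 |\gamma(x)^{-1}\gamma(y)|\le Ce^{2\dist(x,y)}\qquad\text{if }\delta(x)=0 .
\end{equation}

\begin{lemma}\label{lem:b}
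There is a constant $b$ such that the following hold for every direction $\phi$.
\begin{enumerate}
\item If $\delta(x)=0$ and $\dist(x,y)\le1$, then $|\phi(\gamma(x))-\phi(\gamma(y))|\le b$.
\item On the segment between two points $x,y$ of a boundary horocycle of $\tS_0$, one has $\phi\circ\gamma\ge\min\{\phi(\gamma(x)),\phi(\gamma(y))\}-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:exp}. For the second, let $\beta\in\Gamma$ generate the stabilizer of the horocycle and translate it from $x$ towards $y$. The point $y$ is at bounded distance along the horocycle from some $\beta^nx$. Each point of the segment is at bounded distance from some $\beta^jx$ with $0\le j\le n$. Now $\phi(\gamma(\beta^jx))=j\phi(\beta)+\phi(\gamma(x))$ is an affine function of $j$, and we conclude by \eqref{eq:qi}.
\end{proof}

\subsection{Support and energy}

By Lemma~\ref{lem:fixed} we can choose a relatively compact connected open set $U_0\subset\tS$ with smooth boundary, which contains the $3$-neighborhood of $P$ and carries no nonzero flat section of $H_\bR$. Choose a second such set $U$ which contains all translates $gU_0$ meeting $U_0$.

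\begin{dfn}
Let $\nu$ be a holomorphic section of $J(\cH)$ over $\tS$. Its \dfnt{support} is
\[
 Z(\nu)=\{g\in\Gamma\mid \nu\text{ is not trivial on }gU\}.
\]
We write $E_\nu(g)$ for its energy on the tile $\varrho^{-1}(gP)$, and put
\[
 \cE_\nu(\rho)=\sum_{|g|\le\rho}E_\nu(g).
\]
\end{dfn}

The group $\Gamma$ acts on sections. The translate $\nu\circ x$ has support $x^{-1}Z(\nu)$, and $E_{\nu\circ x}(g)=E_\nu(xg)$.

\begin{lemma}\label{lem:lift}
Let $\nu$ be as above.
\begin{enumerate}
\item For $g\notin Z(\nu)$ the lift $f_g$ of $\nu$ over $gU$ is unique, and $\|f_g\|_{L^2(gU)}^2\le C\cE_\nu(|g|+C)$.
\item The $f_g$ glue to a lift over $W=\bigcup_{g\notin Z(\nu)}gU_0$, the \dfnt{canonical lift}.
\item If $Z(\nu)$ is empty, $\nu$ is trivial on $\tS$. If moreover $\nu\in\NF_k(\cH)$, then $\nu=0$.
\item Sections of energy at most $E\ge2$ on $gU$ have at most $E^C$ distinct classes in $H^1(gU,H_\bZ)$.
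\end{enumerate}
\end{lemma}

\begin{proof}
All constants are independent of $g$, because the variation comes from $S$. Assertion (1) follows from the absence of flat sections on $U$ and the resulting Poincar\'e inequality. If $g,g'\notin Z(\nu)$ and $gU_0$ meets $g'U_0$, then $f_g$ and $f_{g'}$ are both lifts over $g'U_0$, so they agree there. This gives (2).

In (3), the set $W$ contains the deformation retract $\tS_0$ of $\tS$. So $\nu$ has a lift over $\tS$, which is unique. If $\nu$ comes from a finite cover, this lift descends to that cover by uniqueness, and Lemma~\ref{lem:fixed}(2) applies.

Finally $H^1(U,H_\bZ)$ is finitely generated. Pairing with compactly supported closed forms shows that the real class of $\nabla\nu$ has norm at most $CE^{1/2}$. This gives (4).
\end{proof}

\section{Differential geometry}\label{sec:DG}

\subsection{The lowest Hodge bundles}

By \cite[Proposition 1.13]{fin}, $H_\bC$ is an orthogonal direct sum of complex sub-variations $L_j$ with irreducible monodromy. Call $L_j$ \dfnt{unitary} if its monodromy is relatively compact. Let $p_j$ be the least $p$ such that $L_j^{p,-1-p}\ne0$, and let $J$ be the set of those $j$ for which $L_j$ is not unitary and $p_j\le-1$. For $j\in J$ consider the projection
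\[
 \sigma_j:\cH\longrightarrow L_j/F^{p_j+1}L_j .
\]
It is holomorphic, it does not increase Hodge norms, and it vanishes on $F^0$. So \emph{$\sigma_j(f)$ is holomorphic whenever $f$ is a lift of a holomorphic section of $J(\cH)$}.

These projections detect integral vectors. Fix a disc $D_0\subset\bH$ of radius one, and a norm on the vector space $H_\bR$ in which nonzero integral vectors have length at least $2$.

\begin{lemma}\label{lem:liouville}
Every nonzero $\lambda\in H_\bZ$ satisfies
\[
 \max_{j\in J}\ \sup_{D_0}\|\sigma_j(\lambda)\|\ge\|\lambda\|^{-C}.
\]
\end{lemma}

\begin{proof}
Let $e$ be the projector onto the sum of the non-unitary $L_j$ along the unitary ones. It is real, and it is a central idempotent of the algebra generated by the monodromy. That algebra is semisimple and defined over $\bQ$, so $e$ has algebraic entries. On the kernel of $e$ in $H_\bQ$ the monodromy is bounded and preserves a lattice, so it is finite. Hence this kernel is zero. Some coordinate of $e\lambda$ is thus a nonzero algebraic number of bounded degree and denominator, with conjugates at most $C\|\lambda\|$. Liouville's inequality gives $\|e\lambda\|\ge\|\lambda\|^{-C}$.

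Since $\sigma_j(\lambda)=\sigma_j(e\lambda)$, it remains to show that $\max_j\sup_{D_0}\|\sigma_j(v)\|$ is a norm on $eH_\bR$. A flat section of $L_j$ which lies in $F^{p_j+1}$ over $D_0$ does so over all of $\bH$. Such sections form a proper $\pi$-invariant subspace of $L_j$, which is zero by irreducibility. So if the expression vanishes at $v\in eH_\bR$, then $v$ has components only in summands with $p_j\ge0$. Therefore $v\in F^0\cap\overline{F^0}=0$.
\end{proof}

\subsection{Curvature and subharmonicity of Hodge norms}

Write $\nabla=\theta+D'+D''+\theta^*$, where $\theta$ is the Higgs field and $D'+D''$ preserves Hodge types. Let $\sigma$ be a holomorphic section of $L_j/F^{p_j+1}$, viewed as a smooth section of $L_j^{p_j,-1-p_j}$. Then $D''\sigma=0$ and $\theta\sigma=0$. In a local coordinate $w$, the curvature formula for Hodge bundles \cite{gri,sch} gives
\begin{equation}\label{eq:bochner}
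 \partial_w\partial_{\bar w}\|\sigma\|^2=\|D'_w\sigma\|^2+\|\theta^*_{\bar w}\sigma\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\log\|\sigma\|$ is subharmonic. We need a strict form of this which is uniform in $\sigma$. Fix a coordinate disc $\{|w|<4\}$ in the interior of $S_0$, and a smooth function $\chi:S\to[0,1]$, not identically zero, supported in $\{2<|w|<3\}$. Let $\Delta$ be the hyperbolic Laplacian.

\begin{prop}\label{prop:strict}
There are constants $c>0$ and $\rho_1$ with the following property. For $j\in J$ and every nonzero holomorphic section $\sigma$ of $L_j/F^{p_j+1}$ over $\bH$, there is a subharmonic function $u$ on $\bH$ such that
\[
 \Delta u\ge c\chi,\qquad
 \log\|\sigma(x)\|\le u(x)\le\sup_{\dist(x,y)\le\rho_1}\log\|\sigma(y)\| .
\]
\end{prop}

\begin{proof}
We first show that, for nonzero holomorphic sections $\sigma$ over $\{|w|<4\}$, the Riesz measure of $\log\|\sigma\|$ gives the disc $\{|w|<1\}$ a mass which is bounded below.

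Suppose that the masses of a sequence $\sigma_n$ tend to zero. On the unit disc write $\log\|\sigma_n\|=\operatorname{Re}\psi_n-G_n$, with $\psi_n$ holomorphic and $G_n\ge0$ the Green potential of the Riesz measure. Then $G_n\to0$ in $L^1$. The holomorphic sections $e^{-\psi_n}\sigma_n$ have norm $e^{-G_n}\le1$, so a subsequence converges to a holomorphic section $\sigma$ with $\|\sigma\|=1$. By \eqref{eq:bochner} we get $D'\sigma=\theta^*\sigma=0$. So $\sigma$ is a flat section of $L_j$ of pure Hodge type. By analytic continuation, the flat sections of this type form a $\pi$-invariant subspace. Irreducibility now shows that $L_j$ has a single Hodge type. Then it is unitary, contrary to the definition of $J$.

For $2\le\rho\le3$ let $u_\rho$ be the Poisson modification of $\log\|\sigma\|$ on all lifts of the disc $\{|w|<\rho\}$. It is subharmonic and satisfies the two required pointwise inequalities. On each lifted circle $\{|w|=\rho\}$ its Riesz measure dominates the balayage of the mass in $\{|w|<1\}$. It is therefore at least a fixed multiple of arc length there. The function $u=\int_2^3u_\rho\,d\rho$ has all the required properties.
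\end{proof}

\section{Norm estimates}\label{sec:norm}

In this section $\nu$ is a holomorphic section of $J(\cH)$ over $\tS$. A lift of $\nu$ over $\bH$ is a function $f:\bH\to H_\bR$. Its norm at a point always means the Hodge norm at that point. We write $D(x,\rho)$ for the hyperbolic disc with center $x$ and radius $\rho$.

\subsection{Continuation of a lift}

\begin{lemma}\label{lem:cont}
Let $x\in\bH$ have depth zero, and assume that $g=\gamma(x)$ is not in $Z(\nu)$. Let $f$ be the lift over $\bH$ which agrees near $x$ with the canonical lift. For $y\in\bH$ and $\rho=\dist(x,y)$ one has
\[
 \|f\|_{L^2(D(y,1))}+\max_{j\in J}\|\sigma_j(f)(y)\|
 \le Ce^{C\rho}\,\cE_\nu\bigl(|g|+Ce^{2\rho}\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Schwarz lemma for period maps \cite{gri,sch}, the logarithm of the Hodge norm of a nonzero flat section is Lipschitz on $\bH$, with a uniform constant. So on any disc $D(z,2)$ the Hodge norm is uniformly equivalent to the constant norm given by the point $z$. The ordinary Poincar\'e inequality then shows that, for $\dist(z,z')\le1$,
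\[
 \|f\|_{L^2(D(z',1))}\le C\|f\|_{L^2(D(z,1))}+C\|df\|_{L^2(D(z,2))}.
\]
Apply this repeatedly along the geodesic from $x$ to $y$, starting from Lemma~\ref{lem:lift}(1). Each disc used maps to $\tS$ with bounded multiplicity. By \eqref{eq:exp}, it meets only tiles of word length at most $|g|+Ce^{2\rho}$. This bounds the first term. The second is bounded by a multiple of the first, because $\|\sigma_j(f)\|^2$ is subharmonic.
\end{proof}

\subsection{Brownian motion in a half-space}

Let $T$ be a large parameter, put $\epsilon=T^{-1/4}$, and let $\phi$ be a direction.

\begin{dfn}
A continuous path $\alpha:[0,t]\to\bH$ with $t\le T$ is \dfnt{tame} if its depth is everywhere at most $2\log T$, and $\dist(\alpha(s),\alpha(s'))\le1$ whenever $|s-s'|\le\epsilon$. It is \dfnt{allowed} if it is tame and
\[
 \phi(\gamma(\alpha(s)))\ge\phi(\gamma(\alpha(0)))-b
 \qquad\text{whenever }\delta(\alpha(s))=0 .
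\]
\end{dfn}

No condition involving $\phi$ is imposed during an excursion into a horodisc. Both notions are invariant under $\pi$. Let $X_t$ be the Brownian motion on $\bH$ with generator $\Delta$, and put
\[
 \tau(x)=\bE_x\int_0^T\chi(X_t)\,\mathbf 1\{X|_{[0,t]}\text{ is allowed}\}\,dt .
\]
This is a function on $S$. Let $S_1\subset S$ be the set of points of depth at most one.

\begin{prop}\label{prop:exit}
For $T\ge T_0$ and every direction $\phi$ one has $\int_{S_1}\tau^2\ge cT^{3/4}$.
\end{prop}

\begin{proof}
Since $S$ is complete and has finite area, its Brownian motion is reversible with respect to the normalized area. Take the stationary process indexed by all of $\bR$, and lift it to a path $X$ in $\bH$.

The probability that $X|_{[0,T]}$ is not tame tends to zero as $T\to\infty$. Indeed, cover $[0,T]$ by $O(T^{5/4})$ intervals of length $2\epsilon$, so that any two times at distance at most $\epsilon$ lie in one of them. On each interval the path moves further than $1/2$ from its initial point with probability at most $Ce^{-c/\epsilon}$. That initial point has depth greater than $2\log T-1$ with probability at most $CT^{-2}$.

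Suppose that $X|_{[0,T]}$ is tame. Consider times $0\le s<t\le T$ with $t-s\ge1$ and $\chi(X_s)\chi(X_t)>0$. Among the times in $[s,t]$ at which the depth is zero, choose a time $v_0$ minimizing $\phi(\gamma(X_{v_0}))$. This is possible because $\gamma$ takes finitely many values along the path. Let $v\in[s,t]$ satisfy $|v-v_0|\le\epsilon$. Then $X_v$ lies over $S_1$, and $\phi(\gamma(X_v))\le\phi(\gamma(X_{v_0}))+b$ by Lemma~\ref{lem:b}(1). Hence the path run forwards from $v$ to $t$ is allowed, and so is the path run backwards from $v$ to $s$. The set of these $v$ has measure at least $\epsilon$.

Weight this by $\chi(X_s)\chi(X_t)$, integrate over $s$ and $t$, and take expectations. Given the position on $S$ at time $v$, the future and the reversed past are independent Brownian motions. We obtain
\[
 \epsilon\,\bE\Bigl[\mathbf 1\{X|_{[0,T]}\text{ is tame}\}
 \iint_{0\le s\le t-1\le T-1}\chi(X_s)\chi(X_t)\,ds\,dt\Bigr]
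 \le\frac{T}{\operatorname{area}(S)}\int_{S_1}\tau^2 .
\]
The double integral is at most $T^2$, and at least $\frac12\bigl(\int_0^T\chi(X_t)\,dt\bigr)^2-T$. By stationarity and Jensen's inequality, the square has expectation at least $cT^2$. So the left side is at least $c\epsilon T^2$ for large $T$.
\end{proof}

\subsection{Decay up to the boundary}

We now assume that the support of $\nu$ misses a large piece of a half-space:
\begin{equation}\label{eq:half}
 g\notin Z(\nu)\qquad\text{whenever }|g|\le T^4\text{ and }\phi(g)\ge-2b .
\end{equation}
Fix a component $\widehat U_0$ of the preimage of $U_0$ in $\bH$. Choose a bounded Borel set $P_1\subset\widehat U_0$ which maps bijectively to $S_1$ and on which $\gamma=1$. Let $f$ be the lift of $\nu$ over $\bH$ which agrees on $\widehat U_0$ with the canonical lift.

Continuation along an arbitrary path may increase a lift exponentially in the length of the path. Along an allowed path the increase is only polynomial.

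\begin{lemma}\label{lem:allowed}
For every $\rho_0$ there are constants $a\ge1$, $C$ and $T_0$ with the following property. Assume \eqref{eq:half} with $T\ge T_0$, and put
\[
 L=C\log T+\tfrac12\log\bigl(1+\cE_\nu(T^a)\bigr).
\]
If $y$ lies within distance $\rho_0$ of the end point of an allowed path starting in $P_1$, then $\|f\|_{L^2(D(y,1))}\le e^L$ and $\|\sigma_j(f)(y)\|\le e^L$ for all $j\in J$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the path. Prolong it backwards by the geodesic of length at most one which joins its initial point to depth zero. Then it starts at depth zero in the tile of $1$.

Any two points of $\alpha$ are joined by $O(T^{5/4})$ geodesic segments of length at most one, with end points on $\alpha$. These segments have depth at most $2\log T+1$. After retraction their total length is $O(T^{13/4})$. For large $T$, \eqref{eq:qi} therefore gives
\[
 |\gamma(\alpha(s))|\le T^4\qquad\text{for all }s .
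\]

Let $x$ be the last point of $\alpha$ of depth zero. We claim that $f$ is the canonical lift near $x$. Project $\alpha$ to $\tS$. By \eqref{eq:half}, the set $W$ of Lemma~\ref{lem:lift} contains the $3$-neighborhood of every point of $\alpha$ of depth zero. Hence, before reaching $x$, the path leaves $W$ only during finitely many excursions into horodiscs.

A horodisc is simply connected, so such an excursion is homotopic to the horocyclic segment with the same end points. This segment is contained in the retraction of the excursion, and so $|\gamma|\le T^4$ on it. By Lemma~\ref{lem:b}(2), also $\phi\circ\gamma\ge-2b$ on it. It therefore lies in $W$. Thus the part of $\alpha$ before $x$ is homotopic to a path in $W$, which proves the claim.

The remainder of $\alpha$ lies in one closed horodisc. Its depth is at most $2\log T$, and its displacement along the boundary horocycle is $O(T^{13/4})$. So its end point is within distance $C\log T$ of $x$. Now apply Lemma~\ref{lem:cont}.
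\end{proof}

\begin{prop}\label{prop:decay}
For every integer $m\ge1$ there are constants $a\ge1$ and $T_0$ with the following property. If \eqref{eq:half} holds for some direction $\phi$ and some $T\ge T_0$, and if $Z(\nu)$ contains an element of length at most $m$, then
\[
 \cE_\nu(T^a)\ge\exp(T^{1/3}).
\]
\end{prop}

\begin{proof}
We first make some choices which depend only on $m$. Let $U'\subset\tS$ be a relatively compact connected open set with smooth boundary which contains all $gU$ with $|g|\le m$. Choose a component of its preimage in $\bH$, and a finite set $\Sigma\subset N$ generating the stabilizer of this component. Choose a disc $D_1\subset\bH$ containing $P_1$, $D_0$ and all $\eta D_0$ with $\eta\in\Sigma$. Let $D_2$ be the concentric disc of twice the radius. Take $\rho_0$ greater than $\rho_1+1$ and greater than the diameter of $D_2$, and let $a$ and $L$ be given by Lemma~\ref{lem:allowed}. Applied to constant paths, that lemma shows that its bounds hold at all points of $D_2$.

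Let $j\in J$ be such that $\sigma=\sigma_j(f)$ is not identically zero, and let $u$ be the function of Proposition~\ref{prop:strict}. Start the Brownian motion at $x\in P_1$. Let $\zeta$ be the supremum of the times $t\le T$ for which $X|_{[0,t]}$ is allowed. This is a bounded stopping time, before which the path stays in a fixed compact subset of $\bH$. Lemma~\ref{lem:allowed} gives $u(X_\zeta)\le L$.

On a disc containing that compact set, choose a smooth function $\psi$ with $\Delta\psi=c\chi$, where $c$ is the constant of Proposition~\ref{prop:strict}. Then $u-\psi$ is subharmonic. Optional stopping for $u-\psi$ and Dynkin's formula for $\psi$ give
\[
 \log\|\sigma(x)\|\le u(x)\le\bE_x\,u(X_\zeta)-c\,\bE_x\int_0^\zeta\chi(X_t)\,dt\le L-c\,\tau(x).
\]

The function $v=L-\log\|\sigma\|$ is superharmonic and non-negative on $D_2$. By the last inequality and Proposition~\ref{prop:exit}, we have $\|v\|_{L^2(D_1)}\ge cT^{3/8}$. In real dimension two, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\|v\|_{L^2(D_1)}\le C\inf_{D_1}v$. Therefore
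\begin{equation}\label{eq:small}
 \sup_{D_1}\|\sigma_j(f)\|\le\exp\bigl(L-cT^{3/8}\bigr)\qquad\text{for all }j\in J ,
\end{equation}
the case $\sigma_j(f)=0$ being trivial.

For $\eta\in\Sigma$ the function $x\mapsto\eta^{-1}f(\eta x)$ is another lift of $\nu$. So
\[
 \lambda_\eta=\eta^{-1}f(\eta x)-f(x)
\]
is a constant element of $H_\bZ$. If all $\lambda_\eta$ were zero, $f$ would descend to a lift over $U'$. This is excluded by the hypothesis on $Z(\nu)$. Choose $\eta$ with $\lambda_\eta\ne0$. Integration over $D_0$ gives $\|\lambda_\eta\|\le Ce^L$, while \eqref{eq:small} gives
\[
 \max_{j\in J}\ \sup_{D_0}\|\sigma_j(\lambda_\eta)\|\le2\exp\bigl(L-cT^{3/8}\bigr).
\]
Lemma~\ref{lem:liouville} now shows that $T^{3/8}\le CL$. By the definition of $L$, this implies the proposition for large $T$.
\end{proof}

\section{Rigidity and finiteness}\label{sec:main}

\subsection{Rigidity on the infinite cover}

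\begin{thm}[Main Theorem I]\label{thm:I}
There are constants $\kappa>0$, $C_0$ and $R_0$ with the following property. Let $\nu$ be a holomorphic section of $J(\cH)$ over $\tS$ with non-empty support, and put $R=\min_{z\in Z(\nu)}|z|$. If $R\ge R_0$, then
\[
 \cE_\nu(C_0R)\ge\exp(R^\kappa).
\]
\end{thm}

\begin{proof}
Put $m=\lceil(2b+2)\sqrt d\,\rceil$, and let $a$ be given by Proposition~\ref{prop:decay}. Put $T=R^{1/(a+20)}$. For large $R$, Lemma~\ref{lem:half} applies to $Z(\nu)$ with $r=T^5$. It provides an element $z\in Z(\nu)$ with $|z|\le CR$, and a direction $\phi$, such that
\[
 zg\notin Z(\nu)\qquad\text{whenever }|g|\le T^5\text{ and }\phi(g)>1 .
\]
One of the elements $s=x_i^{\pm1}$ satisfies $\phi(s)\ge d^{-1/2}$. Put $\nu'=\nu\circ(zs^m)$. If $|g|\le T^4$ and $\phi(g)\ge-2b$, then $|s^mg|\le T^5$ and $\phi(s^mg)\ge2$. So $\nu'$ satisfies \eqref{eq:half}. Its support contains $s^{-m}$. Proposition~\ref{prop:decay} gives
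\[
 \exp(T^{1/3})\le\cE_{\nu'}(T^a)\le\cE_\nu(|z|+m+T^a)\le\cE_\nu(C_0R).
\]
We may take $\kappa=1/(3a+60)$.
\end{proof}

\begin{corr}\label{cor:periodic}
If $\sup_gE_\nu(g)<\infty$, the class $[\nu]\in H^1(\tS,H_\bZ)$ is fixed by a subgroup of finite index in $\Gamma$.
\end{corr}

\begin{proof}
Every difference $\nu'$ of two translates of $\nu$ satisfies $\cE_{\nu'}(\rho)\le A\rho^D$ for $\rho\ge1$, with one constant $A$. By Theorem~\ref{thm:I} there is an $R_1$ such that each $Z(\nu')$ is either empty or contains an element of length at most $R_1$. So the class of a translate is determined by its restrictions to the sets $gU$ with $|g|\le R_1$. By Lemma~\ref{lem:lift}(4) there are finitely many possibilities for these.
\end{proof}

\subsection{Heights in the tower}

\begin{thm}[Main Theorem II]\label{thm:II}
Let $\cH$ be a polarized integral variation of weight $-1$ without isotrivial part on a smooth connected complex algebraic curve, and let $k\ge1$. There is a constant $C$ such that, for every $B\ge2$, the elements of $\NF_k(\cH)$ of height at most $B$ are finite in number and generate a group of rank at most $C(\log B)^C$.
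\end{thm}

\begin{proof}
As explained in Section~\ref{ssec:cover}, we may assume that the curve has at least three punctures. We may also assume that $B$ is an integer.

(1) \emph{The rank.} Let $\nu_1,\dots,\nu_m$ be linearly independent elements of height at most $B$, with $m\ge2$. They are defined on a common cover $\Gamma'\backslash\tS$ in the tower. For fixed $g$, the average of $E_{\nu_i}(xg)$ over $x\in\Gamma'\backslash\Gamma$ equals $h(\nu_i)$. Since $\sum_g(1+|g|)^{-D-2}$ converges, there is an $x$ such that
\[
 \sum_{i=1}^m\ \sum_{g\in\Gamma}(1+|g|)^{-D-2}E_{\nu_i}(xg)\le CmB .
\]
Replace each $\nu_i$ by $\nu_i\circ x$. Then $\cE_{\nu_i}(\rho)\le CmB\rho^{D+2}$ for all $\rho\ge1$. Consequently every combination $\nu=\sum a_i\nu_i$ with integers $|a_i|\le mB$ satisfies
\begin{equation}\label{eq:poly}
 \cE_\nu(\rho)\le C(mB)^5\rho^{D+2}\qquad\text{for all }\rho\ge1 .
\end{equation}

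Let $1\le R\le m$. To each such combination attach its classes in the groups $H^1(gU,H_\bZ)$ with $|g|\le R$. By \eqref{eq:poly} and Lemma~\ref{lem:lift}(4), at most $(mB)^{C_1R^D}$ collections of classes occur, for some constant $C_1\ge1$. We may assume that $m\ge C_1$, and we take $R=(m/C_1)^{1/D}$. There are more than $(mB)^m$ combinations with $0\le a_i\le mB$, so two of them have the same classes.

Their difference $\nu$ is nonzero and satisfies \eqref{eq:poly}. Its support is non-empty by Lemma~\ref{lem:lift}(3), and the least length $R'$ of an element of its support exceeds $R$. In particular $m\le C_1R'^D$. Either $R'<R_0$, or Theorem~\ref{thm:I} gives
\[
 \exp(R'^\kappa)\le C(mB)^5R'^{D+2}\le CB^5R'^{6D+2}.
\]
In both cases $R'\le C(\log B)^{1/\kappa}$. Hence $m\le C(\log B)^{D/\kappa}$.

(2) \emph{Finiteness.} The torsion subgroup of $\NF_k(\cH)$ is contained in $(H_\bR/H_\bZ)^N$. By Lemma~\ref{lem:fixed} it is finite, say of order $t$. By (1) there is one cover $S'=\Gamma'\backslash\tS$ in the tower such that every $\nu$ of height at most $B$ has a nonzero integral multiple defined on $S'$.

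For $x\in\Gamma'$ the difference $\nu\circ x-\nu$ is then torsion. So $t\nu$ is defined on $S'$, and its height is at most $t^2B$. As in Lemma~\ref{lem:lift}(4), bounded energy leaves only finitely many possibilities for its class in $H^1(S',H_\bZ)$. By Lemma~\ref{lem:fixed}(2) there are finitely many possibilities for $t\nu$, and hence for $\nu$.
\end{proof}

\begin{corr}\label{cor:lehmer}
There is a constant $c>0$ such that every non-torsion $\nu\in\NF_k(\cH)$ whose Galois conjugates generate a group of rank $m$ satisfies
\[
 h(\nu)\ge c\exp(c\,m^c).
\]
\end{corr}

\begin{proof}
The conjugates have the same height as $\nu$, so $m\le C(\log\max\{2,h(\nu)\})^C$. This proves the assertion for large $m$.

For bounded $m$ we need a positive lower bound for $h(\nu)$. A normal function of height zero is flat, and so it is torsion by Lemma~\ref{lem:fixed}(1). Only finitely many elements have height at most $2$. The bound follows.
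\end{proof}

\begin{rmq}
Fix an integer $n$. The theorem remains true for all Galois covers whose group has a nilpotent subgroup of class at most $k$ and index at most $n$. Indeed, $\pi$ has finitely many subgroups of index at most $n$, and one may replace $S$ by the finite cover defined by their intersection. By Jordan's theorem, this includes all Galois covers whose group has a faithful complex representation of bounded degree.
\end{rmq}

\section{Examples and applications}\label{sec:examples}

We now drop the assumption on the number of punctures.

\subsection{Kummer towers}

\begin{exmple}
Let $q$ be a unit on $S$ which is not a proper power, and let $S_n$ be the cover $y^n=q$. Suppose that $\nu$ is a non-torsion normal function on $S_n$ of exact level $n$. By this we mean that the $n$-th cyclotomic polynomial in a generator of the deck group annihilates $\nu$. Its conjugates then generate a group of rank $\varphi(n)$, where $\varphi$ is Euler's function. If $\cH$ has no isotrivial part, Corollary~\ref{cor:lehmer} gives
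\[
 h(\nu)\ge c\exp\bigl(c\,\varphi(n)^c\bigr).
\]
The Hodge level of $\cH$ is arbitrary, and $\cH$ need not come from geometry.
\end{exmple}

\subsection{Mixed period maps}

Let $S$ be projective. Fix finitely many polarized integral variations $\cH_a$ on $S$, where $\cH_a$ has weight $a$. Assume that $\cH_a^*\otimes\cH_{a'}$ has no isotrivial part whenever $a'<a$.

Consider integral variations of mixed Hodge structure $\cV$ on covers in the nilpotent tower, together with identifications $\operatorname{Gr}^W_a\cV\simeq\cH_a$. We regard two of them as equal if they become isomorphic, compatibly with the identifications, on a further cover in the tower. Each quotient $W_a/W_{a-2}$ defines a normal function for $\cH_a^*\otimes\cH_{a-1}$. Let $h(\cV)$ be the sum of their heights.

\begin{prop}
For every $B$ there are only finitely many such $\cV$ with $h(\cV)\le B$.
\end{prop}

\begin{proof}
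All extension groups are taken in the limit over the tower. Let $\cK$ be pure of weight at most $-2$ and without isotrivial part. On a cover $S'$, the class of an extension of $\bZ(0)$ by $\cK$ is a Hodge class of type $(0,0)$ in $H^1(S',K_\bZ)$ \cite{zuc,sai}. This cohomology group is pure of negative weight, so the class is torsion. By Lemma~\ref{lem:fixed}, $\Ext^1(\bZ(0),\cK)$ therefore embeds in the finite group $(K_\bQ/K_\bZ)^N$.

We use induction on the number of weights. Let $a$ be the highest weight, and fix one of the finitely many possibilities for $W_{a-1}\cV$. Then $\cV$ is determined by an element of $\Ext^1(\bZ(0),\cH_a^*\otimes W_{a-1}\cV)$. By Theorem~\ref{thm:II} there are finitely many possibilities for its image in $\NF_k(\cH_a^*\otimes\cH_{a-1})$. Two elements with the same image differ by an element coming from $\Ext^1(\bZ(0),\cH_a^*\otimes W_{a-2}\cV)$. This group is finite, by the first paragraph applied to the weight graded pieces.
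\end{proof}

\subsection{Algebraic cycles and rational points}

\begin{exmple}
Let $X\to S$ be smooth and projective. Let $\cH$ be the quotient of the variation $H^{2p-1}(X_s,\bZ(p))$ by its torsion and its largest isotrivial sub-variation. A family of homologically trivial cycles of codimension $p$ over a cover in the tower defines an element of $\NF_k(\cH)$. By Theorem~\ref{thm:II}, the cycles for which this element has height at most $B$ have finitely many Abel--Jacobi images in $J(\cH)$. These generate a group of rank at most $C(\log B)^C$.

In level one this bounds the rank of the group generated by the points of N\'eron--Tate height at most $B$ on an abelian variety without isotrivial part, over the maximal nilpotent extension of class $k$ unramified over $S$.
\end{exmple}

\begin{prop}
Let $X\to S$ be a non-isotrivial smooth projective family of connected curves of genus $g\ge2$. Then $X$ has only finitely many sections over the nilpotent tower of class $k$.
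\end{prop}

\begin{proof}
Let $A$ be the quotient of the relative Jacobian by its largest isotrivial abelian subscheme. It is nonzero by Torelli's theorem, and its first homology has no isotrivial part. The map $x\mapsto(2g-2)x-K_{X_s}$ induces a morphism $X\to A$. This is finite on the generic fiber, because differences of points generate the Jacobian.

For a section $x$ whose field of definition corresponds to a cover $S'$, put $d(x)=(2g(\overline{S'})-2)/\deg(S'/S)$. Since $S'\to S$ is \'etale, $d(x)$ is bounded by the Riemann--Hurwitz formula. Vojta's inequality \cite{voj} bounds the height of $x$ with respect to the relative canonical bundle by $3d(x)+O(1)$. That bundle is ample on the generic fiber. So the images of the sections in $A$ have bounded N\'eron--Tate height, and Theorem~\ref{thm:II} applies.
\end{proof}

\subsection{Two cases where finiteness fails}\label{ssec:sharp}

\begin{exmple}
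Let $S$ be an elliptic curve, and let $\cH$ be the constant variation $H_1(S,\bZ)$. The identity of $S$ is a normal function $\nu$ of positive height. Its $n$-division points are defined on abelian \'etale covers and have height $h(\nu)/n^2$. So the isotrivial part must be excluded.
\end{exmple}

\begin{exmple}
Pull back the Legendre family to a curve $S$ over which it has a non-torsion section $\nu$. The monodromy is trivial modulo $2$. So the $2^n$-division points of $\nu$ are defined on Galois covers of $2$-power degree. These covers are nilpotent, and the heights $h(\nu)/4^n$ tend to zero. So the class of nilpotency must be bounded.
\end{exmple}

\appendix

\section{Half-spaces in free nilpotent groups}\label{sec:half}

Let $\Gamma$ be the free nilpotent group of class $k$ on $x_1,\dots,x_d$.

\begin{lemmaA}\label{lem:half}
There is a constant $C$ with the following property. Let $Z\subset\Gamma$ be non-empty, put $R=\min_{z\in Z}|z|$, and let $r\ge1$ satisfy $R\ge Cr^2$. Then there are an element $z\in Z$ with $|z|\le CR$ and a direction $\phi$ such that
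\[
 \phi(g)\le1\qquad\text{whenever }|g|\le r\text{ and }zg\in Z .
\]
\end{lemmaA}

\begin{proof}
Let $\mathcal T=\bigoplus_{j=0}^k(\bR^d)^{\otimes j}$ be the truncated tensor algebra, with its Euclidean inner product, and let $e_i$ be the standard basis of $\bR^d$. The rule $x_i\mapsto\exp(e_i)$ embeds $\Gamma$ as a lattice in the free nilpotent Lie group inside $\mathcal T$. Write the image of $g$ as $1+\sum_{j\ge1}M_j(g)$. Then $M_1:\Gamma\to\bR^d$ is the abelianization map. The comparison between word length and homogeneous norms \cite{gui} reads
\begin{equation}\label{eq:box}
 c|g|\le\max_j\|M_j(g)\|^{1/j}\le C|g| .
\end{equation}

Put $\mu(g)=1+\sum_jR^{-j}M_j(g)$. This is again multiplicative. It is bounded on $\{|g|\le R\}$, and for $|g|\le r$ we have
\begin{equation}\label{eq:taylor}
 \mu(g)=1+R^{-1}M_1(g)+O(r^2R^{-2}).
\end{equation}
For $|x|\le R$ define
\[
 \rho(x)=\min_{z\in Z}\|\mu(z)-\mu(x)\| .
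\]
By \eqref{eq:box} the minimum exists, $\rho(x)\le C$, and $\rho(1)\ge c$. Moreover every minimizing $z$ satisfies $\|\mu(z)\|\le C$ and $|z|\le CR$.

Choose a minimizing $z$ for $x$, and put $n=\mu(z)-\mu(x)$. Define a linear form on $\bR^d$ by $\psi(v)=\langle n,\mu(z)v\rangle$. If $|g|\le r$ and $zg\in Z$, then minimality and \eqref{eq:taylor} give
\[
 0\le\|\mu(z)\mu(g)-\mu(x)\|^2-\|n\|^2=2R^{-1}\psi(M_1(g))+O(r^2R^{-2}).
\]
So $-\psi(M_1(g))\le C_2r^2/R$ for some constant $C_2>0$. If $\|\psi\|\ge C_2r^2/R$ for some $x$, then $z$ and $\phi=-\psi\circ M_1/\|\psi\|$ are as required.

Suppose instead that $\|\psi\|<C_2r^2/R$ for every $x$ with $|x|\le R$. Let $s=x_i^{\pm1}$ satisfy $|xs|\le R$, and put $v=M_1(s)$. Since $\mu(x)=\mu(z)-n$, we have $\langle n,\mu(x)v\rangle=\psi(v)-\langle n,nv\rangle$. Therefore
\begin{align*}
 \rho(xs)^2&\le\|\mu(z)-\mu(x)\mu(s)\|^2
 =\|n\|^2-2R^{-1}\langle n,\mu(x)v\rangle+O(R^{-2})\\
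 &\le(1+C/R)\,\rho(x)^2+Cr^2R^{-2}.
\end{align*}
Start at an element of $Z$ of length $R$, where $\rho=0$, and delete its letters one at a time from the right. After $R$ steps we obtain $\rho(1)^2\le Cr^2/R$. This contradicts $\rho(1)\ge c$ once $R/r^2$ is large enough.
\end{proof}

\end{document}
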